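\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\snr}{\mathrm{snr}}
\newcommand{\eps}{\varepsilon}

\title{Minimax estimation and testing in the Gaussian vector model\\ with arbitrary unknown correlations}
\author{Claude}
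\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $\theta\in\RR^d$ is observed once in Gaussian noise whose correlation matrix is only known to lie in a class $\cM$. We find the minimax rates of signal detection, and of estimating the $\ell_2$-norm of a sparse vector, for every class that is closed under relabeling the coordinates and adding independent noise. This includes the class generated by any single matrix $\Sigma$. In that class, $\theta$ is detectable essentially if and only if $\|\theta\|_n^2$ exceeds $n\|\Sigma\|_n$ for some even $n$, where both norms are entrywise. The Frobenius norm governs estimation of $\|\theta\|_2$ for every matrix, whereas detection depends on all the norms $\|\Sigma\|_n$ and can be polynomially easier. The upper and lower bounds match up to constants when the correlations are polynomially small or decay polynomially, and up to a power of $\log d$ in all cases.
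\end{abstract}

\noindent{\small\emph{MSC2020:} Primary 62G10; secondary 62C20, 62G05.\\
\emph{Keywords:} correlated noise, Gaussian sequence model, Hermite polynomials, nonasymptotic minimax rates, signal detection, sparsity.}

\section{Introduction}\label{sec:intro}

Suppose that we observe a single vector
\begin{equation}\label{eq:model}
Y=\theta+\eps,\qquad \eps\sim\cN(0,\Sigma),
\end{equation}
in dimension $d\ge2$. The variances of the noise are known and normalized to one, so that $\Sigma$ is a correlation matrix, possibly singular. Its off-diagonal entries are unknown, and all the information about them is that $\Sigma$ belongs to a given class $\cM$. We study two problems. The first is to estimate $\|\theta\|_2$ on the set $B_0(s,d)$ of vectors with at most $s$ non-zero components. The second is to test $H_0:\theta=0$ against sparse, or more general, alternatives.

For $\Sigma=I$, Collier, Comminges and Tsybakov \cite{CCT}, following Baraud \cite{Baraud}, showed that the minimax quadratic risk for $\|\theta\|_2$ and the squared minimax separation radius are both of order $\phi(s,d)$. If the noise level is unknown, the estimation rate becomes $\phi^*(s,d)$, see Comminges et al.\ \cite{CCNT}. Here
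\begin{equation}\label{eq:phi}
\phi(s,t)=\phi^*(s,t)=s\log\Big(1+\frac t{s^2}\Big)\ \text{ if } s\le\sqrt t;\qquad
\phi(s,t)=\sqrt t,\quad \phi^*(s,t)=\frac{s}{1\vee\log(s/\sqrt t)}\ \text{ otherwise.}
\end{equation}
Most optimality results for correlated noise assume that $\Sigma$ is known. Hall and Jin \cite{HJ} obtain asymptotic detection boundaries for Toeplitz matrices, Liu, Gao and Samworth \cite{LGS} treat $s=d$, and Kotekal and Gao \cite{KG} find the rates for equicorrelated observations. For unknown $\Sigma$, the closest work is that of Wang, Yang and Tsybakov \cite{WYT}. They prove that on the ball $\{\|\Sigma\|_F\le\rho\}$ both problems have the rate $\phi(s,\rho^2)$. Their lower bound comes from matrices made of perfectly correlated blocks. Han and Zhang \cite{HZ} also use a block matrix to obtain the rate for a deconvolution problem on an operator norm ball.

Each of these results on unknown correlations concerns one ball and is tight because of one special matrix in it. They do not tell us what happens for the noise met in practice, which may have many weak correlations, a few factors or long memory. It has remained open which features of a general correlation matrix determine the difficulty of the two problems, and whether the Frobenius norm is one of them outside the worst case.

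We answer these questions for all correlation matrices. Define the entrywise norms
\[
\|\Sigma\|_n=\Big(\sum_{i,j=1}^d|\Sigma_{ij}|^n\Big)^{1/n},
\]
so that $\|\Sigma\|_2=\|\Sigma\|_F$. Fix any $\Sigma$, and suppose that the noise is known to have this matrix up to a relabeling of the coordinates and the addition of independent noise. We show that a signal $\theta$, with unknown positions and signs, is detectable if the quantity
\begin{equation}\label{eq:intro-snr}
\sup_{n\text{ even}}\ \frac{\|\theta\|_n^2}{n\,\|\Sigma\|_n}
\end{equation}
is large, and undetectable if it is small (and at least half of the components of $\theta$ vanish). This determines the rate of testing for all solid symmetric sets of alternatives and all symmetric norms. For $s$-sparse vectors and the $\ell_2$-norm, the squared rates are
\begin{equation}\label{eq:intro-rates}
\inf_{n\text{ even}} n\,s^{1-2/n}\|\Sigma\|_n\quad\text{for testing},\qquad\qquad
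\|\Sigma\|_F\wedge\phi^*(s,d)\quad\text{for estimation}.
\end{equation}
For an arbitrary class closed under the same two operations, the rates are the suprema of \eqref{eq:intro-rates} over the class. Our bounds match up to a power of an integer $K\le 2+\log_2d$, the order of the class. The order is bounded for polynomially small or polynomially decaying correlations, and in these cases the rates are exact up to constants.

Three conclusions follow. For estimating $\|\theta\|_2$, the rate of \cite{WYT} is optimal up to logarithms for every matrix, and not only for the worst one in a ball. For testing it is not: the higher norms $\|\Sigma\|_n$ can give polynomially faster rates, so that testing and estimation separate. Finally, not knowing the matrix can cost a power of $d$ compared with the least favorable known matrix of the class. The last two effects do not occur on Frobenius balls.

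The norms $\|\Sigma\|_n$ appear through the statistics $\sum_iH_n(Y_i)$, where $H_n$ are the Hermite polynomials. That the empirical distribution of correlated normal variables fluctuates along these polynomials, with variances given by the moments of the correlations, is known from Efron \cite{Efron}, Schwartzman \cite{Schwartzman} and Azriel and Schwartzman \cite{AS}. Our main contribution is the converse: whatever the matrix, no procedure can remove these fluctuations. The lower bounds cannot be obtained by fixing $\Sigma$ and reducing to independent blocks as in \cite{WYT}. We instead put a prior on the amount of independent noise in each coordinate, and show that the resulting uncertainty hides the first $K$ moments of the signal. The argument combines moment matching \cite{LNS,CL} with the Carbery--Wright inequality \cite{CW} and with a bound on permutation mixtures due to Han and Niles-Weed \cite{HNW}.

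Section~\ref{sec:classes} describes the classes of matrices. Section~\ref{sec:norm} deals with estimation of $\|\theta\|_2$ and Section~\ref{sec:tests} with testing. The proofs are collected in Section~\ref{sec:proofs}.

\medskip\noindent\textbf{Notation.}
We write $[d]=\{1,\dots,d\}$, $\|\theta\|_0$ for the number of non-zero components of $\theta$, and $\theta_\cI$ for the restriction of $\theta$ to $\cI\subseteq[d]$. The symbols $\Pb_{\theta,\Sigma}$ and $\E_{\theta,\Sigma}$ refer to model \eqref{eq:model}. Throughout, $Z$ is a standard normal variable, $\varphi$ is its density, and $H_n$ is the monic Hermite polynomial of degree $n$ for the weight $\varphi$. Even integers are always positive. We denote by $V(\cdot,\cdot)$ the total variation distance and by $\chi^2(\cdot,\cdot)$ the chi-square divergence. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, are absolute unless stated otherwise. A subscript $\delta$ indicates dependence on $\delta$ only.

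\section{Classes of correlation matrices}\label{sec:classes}

Our only condition on the non-empty class $\cM$ of $d\times d$ correlation matrices is the following.

\begin{assumption}\label{as:class}
If $\Sigma\in\cM$, then $P\Sigma P^\top\in\cM$ for every permutation matrix $P$, and $I+B(\Sigma-I)B\in\cM$ for every diagonal matrix $B$ with entries in $[0,1]$.
\end{assumption}

The second operation replaces $\eps_i$ by $B_{ii}\eps_i+(1-B_{ii}^2)^{1/2}Z_i$ with independent standard normal $Z_i$. Thus the labels carry no information on the dependence, and weakening the dependence keeps us in the class. Assumption~\ref{as:class} holds for the classes defined by an upper bound on an entrywise norm, on the largest correlation, on the largest eigenvalue, on the number of non-zero entries per row or on the number of factors. It also holds under a lower bound on the smallest eigenvalue and under non-negativity of the correlations, and it is preserved by unions and intersections. Convexity is not required.

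The smallest such class containing a given matrix $\Sigma$ is
\[
\cO(\Sigma)=\big\{P\big(I+B(\Sigma-I)B\big)P^\top:\ P,B\text{ as in Assumption~\ref{as:class}}\big\}.
\]
Every norm $\|\cdot\|_n$ attains its maximum over $\cO(\Sigma)$ at $\Sigma$. Taking $\cM=\cO(\Sigma)$ in the theorems below therefore gives the statements of the Introduction about an individual matrix.

We define the \emph{order} of $\cM$ as
\[
K=\min\Big\{n\text{ even}:\ \sup_{\Sigma\in\cM}\|\Sigma\|_n^n\le2^nd\Big\}.
\]
The power sums $\|\Sigma\|_n^n$ lie in $[d,d^2]$ and do not increase with $n$. Hence $K\le2+\log_2d$, and
\begin{equation}\label{eq:order}
d\le\|\Sigma\|_n^n\le2^Kd\qquad\text{for all } n\ge K,\ \Sigma\in\cM.
\end{equation}
If all correlations are at most $d^{-\gamma}$ in absolute value, then $K\le2+1/\gamma$. The order is also bounded independently of $d$ if the operator norms are bounded, or if $\cM=\cO(\Sigma)$ with $|\Sigma_{ij}|\le C|i-j|^{-\gamma}$ for some $\gamma>0$, however small. A class of bounded order may have Frobenius radius $d^{1-\gamma}$ with $\gamma$ arbitrarily close to zero.

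\section{Estimating the $\ell_2$-norm when the correlations are unknown}\label{sec:norm}

Set
\[
\rho=\sup_{\Sigma\in\cM}\|\Sigma\|_F,\qquad \psi^*(s,\cM)=\rho\wedge\phi^*(s,d).
\]
The usual estimator $\sum_i(Y_i^2-1)$ of $\|\theta\|_2^2$ has fluctuations of order $\rho$. We modify it so that the Hermite components of degree below $K$ disappear from the coordinates without signal. For an integer $J\ge1$ and $\eta>0$, define
\[
c_j=\frac{4(-1)^{j+1}}{j^2}\binom{2J}{J+j}\Big/\binom{2J}{J},\qquad
\hat R(y)=\frac1{\eta^2}\sum_{j=1}^Jc_j\big(1-e^{j^2\eta^2/2}\cos(j\eta y)\big),
\]
and
\[
\hat Q=\sum_{i=1}^d\big(Y_i^2-1-\hat R(Y_i)\big),\qquad \hat N=(\hat Q\vee0)^{1/2}.
\]
The $c_j$ are the weights of the central difference formula for the second derivative. Estimators built from empirical characteristic functions were used for independent noise in \cite{CV,CCNT}. If $\rho\le\phi^*(s,d)$, we replace $\hat R$ by $0$. Otherwise, we take
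\begin{align}
J&=K+\lceil\log(1\vee d/s^2)\rceil, & \eta^2&=\frac1{4J} &&\text{if } \log(s^2/d)<2K,\label{eq:tuning1}\\
J&=K/2, & \eta^2&=\frac1{KJ^2}\log\frac{s^2}{2^Kd} &&\text{if } \log(s^2/d)\ge2K.\label{eq:tuning2}
\end{align}

\begin{theorem}\label{thm:norm-upper}
For any class $\cM$ of order $K$ and any $s\in[d]$,
\[
\sup_{\theta\in B_0(s,d)}\ \sup_{\Sigma\in\cM}\E_{\theta,\Sigma}\big[(\hat N-\|\theta\|_2)^2\big]\le CK^3\psi^*(s,\cM).
\]
\end{theorem}

The next theorem shows that this rate cannot be improved for any class.

\begin{theorem}\label{thm:norm-lower}
For any class $\cM$ of order $K$ satisfying Assumption~\ref{as:class} and any $s\in[d]$,
\[
\inf_{\hat T}\ \sup_{\theta\in B_0(s,d)}\ \sup_{\Sigma\in\cM}\E_{\theta,\Sigma}\big[(\hat T-\|\theta\|_2)^2\big]\ge cK^{-6}\psi^*(s,\cM),
\]
where the infimum is over all estimators.
\end{theorem}

Up to logarithmic factors, $\psi^*(s,\cO(\Sigma))$ and $\phi(s,\|\Sigma\|_F^2)$ are both equal to $s\wedge\|\Sigma\|_F$. So the Frobenius norm controls this problem for every $\Sigma$. For classes of bounded order we also identify the logarithms. If $s\le\sqrt d$, the rate is the same as for independent noise, however large $\rho$ is. If $s>\sqrt d$ and $\rho\ge\phi^*(s,d)$, unknown correlations cost exactly as much as an unknown noise level does in \cite{CCNT}.

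\section{Optimal tests for signal detection}\label{sec:tests}

For a test $\Psi$ and a set of alternatives $\Theta_1\subseteq\RR^d$, let
\[
\cR(\Psi,\Theta_1)=\sup_{\Sigma\in\cM}\Pb_{0,\Sigma}(\Psi=1)+\sup_{\theta\in\Theta_1}\sup_{\Sigma\in\cM}\Pb_{\theta,\Sigma}(\Psi=0),
\qquad \cR^*(\Theta_1)=\inf_\Psi\cR(\Psi,\Theta_1).
\]
We measure the strength of a signal by
\[
\snr(\theta)=\inf_{\Sigma\in\cM}\ \sup_{n\text{ even}}\ \frac{\|\theta\|_n^2}{n\,\|\Sigma\|_n}.
\]
Fix a tolerance level $\delta\in(0,1)$, and let $\bar n$ be the smallest of the numbers $K,2K,4K,\dots$ that is at least $\log d$. Define
\[
T_n=\sum_{i=1}^dH_n(Y_i),\qquad t_n(\Sigma)=\big(4n\|\Sigma\|_n/\delta\big)^{n/2}.
\]
Our test $\Psi^*$ accepts $H_0$ if and only if there exists $\Sigma\in\cM$ such that $|T_n|<t_n(\Sigma)$ for all even $n\le\bar n$. It uses $O(\log d)$ statistics and does not depend on the alternative.

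\begin{theorem}\label{thm:test-upper}
For any class $\cM$ of order $K$,
\[
\cR\big(\Psi^*,\{\theta\in\RR^d:\snr(\theta)\ge C_\delta K^6\}\big)\le\delta.
\]
\end{theorem}

Conversely, each individual signal with small $\snr$ is undetectable, even if the absolute values of its components are known up to order. Let $[\theta]$ be the set of vectors obtained from $\theta$ by permutations and sign changes.

\begin{theorem}\label{thm:test-lower}
Let $\cM$ be a class of order $K$ satisfying Assumption~\ref{as:class}. If $\|\theta\|_0\le d/2$ and $\snr(\theta)\le c_\delta K^{-6}$, then $\cR^*([\theta])\ge1-\delta$.
\end{theorem}

We call $\Theta\subseteq\RR^d$ \emph{solid and symmetric} if, together with $\theta$, it contains $[\theta]$ and all $\theta'$ such that $|\theta'_i|\le|\theta_i|$ for $i\in[d]$. The sets $B_0(s,d)$ and the $\ell_q$-balls are examples. Let $\|\cdot\|$ be a norm invariant under permutations and sign changes. The minimax rate of testing is
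\[
r^*_\delta=\inf\big\{r>0:\ \cR^*(\{\theta\in\Theta:\|\theta\|\ge r\})\le\delta\big\}.
\]

\begin{corollary}\label{cor:general}
Let $\cM$ be a class of order $K$ satisfying Assumption~\ref{as:class}, and let $\Theta$ be solid and symmetric. Set $\varrho=\sup\{\|\theta\|:\theta\in\Theta,\ \snr(\theta)\le1\}$. Then
\[
c_\delta K^{-3}\varrho\le r^*_\delta\le C_\delta K^3\varrho,
\]
and the upper bound is attained by $\Psi^*$. In particular, for $\Theta=B_0(s,d)$ and the $\ell_2$-norm,
\begin{equation}\label{eq:sparse-rate}
\varrho^2=\psi(s,\cM):=\sup_{\Sigma\in\cM}\ \inf_{n\text{ even}}\ n\,s^{1-2/n}\|\Sigma\|_n .
\end{equation}
\end{corollary}

Thus one test is adaptive to the sparsity, and more generally to $\Theta$ and to the norm. For $\cM=\{I\}$ we have $K=2$ and $\psi\asymp\phi(s,d)$, as in \cite{CCT}. For the Frobenius ball of radius $\rho\ge\sqrt d$ we have $\psi\asymp\phi(s,\rho^2)$, as in \cite{WYT}. This is because a matrix with one block of ones has $\|\Sigma\|_n^n\asymp\rho^2$ for all $n$.

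The picture changes when the power sums decrease with $n$. Let $\cM$ be the class of all matrices with $|\Sigma_{ij}|\le\nu=d^{-\gamma}$ for $i\ne j$, where $0<\gamma\le1/2$. All the norms $\|\cdot\|_n$ are maximized by the equicorrelation matrix $\Sigma_\nu$, for which $\|\Sigma_\nu\|_n^n\asymp d+d^2\nu^n$. Put $k=\lfloor1/(2\gamma)\rfloor$. For $s\ge\sqrt d$, the quantity $s^{1-2/n}\|\Sigma_\nu\|_n$ is of order $\nu s(d/s)^{2/n}$ if $n\le2k$, and of order $s(\sqrt d/s)^{2/n}$ if $n\ge2k+2$. Corollary~\ref{cor:general} gives
\begin{equation}\label{eq:bounded}
(r^*_\delta)^2\asymp\min\Big\{\nu s\Big(\frac ds\Big)^{1/k},\ s\Big(\frac{\sqrt d}s\Big)^{1/(k+1)}\Big\},
\end{equation}
with constants depending on $\gamma$ and $\delta$. The optimal degree grows as $\gamma$ decreases, so there are infinitely many phase transitions. The same rate holds for $\cO(\Sigma_\nu)$. It also holds for $\cO(\Sigma)$ with long memory correlations $|\Sigma_{ij}|\asymp|i-j|^{-\gamma}$, provided $1/\gamma$ is not an even integer. The term $n=4$ of \eqref{eq:sparse-rate} can give the rate $s^{1/2}d^{1/4}$, which Carpentier and Verzelen \cite{CV} found for independent noise of unknown level by using a fourth moment statistic.

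\begin{remark}\label{rem:price}
If a matrix in $\cO(\Sigma_\nu)$ is known, the squared rate of testing is $O(\sqrt d+s\nu)$. Indeed, such a matrix equals $uu^\top+\mathrm{diag}(1-u_i^2)$ with $u_i^2\le\nu$, and adding independent noise turns it into $I+uu^\top$. If $\|u\|_2^2\le4s\nu$, the chi-square test has rate $\|I+uu^\top\|_F\le\sqrt d+4s\nu$. Otherwise, projecting on $u^\perp$ makes the noise white and preserves three quarters of $\|\theta\|_2^2$ for $\theta\in B_0(s,d)$. For $\cM=\cO(\Sigma_\nu)$, $\nu=d^{-1/4}$ and $s=d^{3/4}$, we obtain three different squared rates:
\[
\begin{array}{ll}
d^{1/2}&\text{for testing with the least favorable known matrix},\\
d^{5/8}&\text{for testing with an unknown matrix},\\
d^{3/4}/\log d&\text{for estimating $\|\theta\|_2$ with an unknown matrix}.
\end{array}
\]
The bound of \cite{WYT} is $d^{3/4}$ for all three problems.
\end{remark}

\begin{remark}
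We have not optimized the powers of $K$, and we do not know the exact logarithmic factors for classes of unbounded order. In particular, on Frobenius balls, whose order can be as large as $\log d$, the results of \cite{WYT} are more precise than ours. That paper also treats an unknown noise level, which we do not. Our theorems do not describe the case of a completely known $\Sigma$, where the rates can be faster, as Remark~\ref{rem:price} shows.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Polynomials of correlated Gaussian variables}

We use the following classical facts. For $\eps\sim\cN(0,\Sigma)$, $t,x\in\RR$ and $\beta\in[0,1]$,
\begin{gather}
\E[H_k(\eps_i)H_l(\eps_j)]=k!\,\Sigma_{ij}^k\,\mathbf 1\{k=l\},\label{eq:orth}\\
\E H_n(t+Z)=t^n,\qquad \E H_n\big(\beta x+\sqrt{1-\beta^2}\,Z\big)=\beta^nH_n(x).\label{eq:mehler}
\end{gather}
If $\int f^2/\varphi<\infty$, then Parseval's identity reads
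\begin{equation}\label{eq:parseval}
\int\frac{f^2}{\varphi}=\sum_{n\ge0}\frac1{n!}\Big(\int H_nf\Big)^2 .
\end{equation}
The zeros of $H_n$ are real, symmetric about the origin, and lie in $[-2\sqrt n,2\sqrt n]$. For even $n$, factorizing $H_n(x)$ into terms $x^2-x_j^2$ gives
\begin{equation}\label{eq:zeros}
H_n(x)\ge(|x|/2)^n\ \text{ if }|x|\ge4\sqrt n,\qquad H_n(x)\ge-(4\sqrt n)^n\ \text{ for all }x.
\end{equation}

\begin{lemma}\label{lem:variance}
Let $Y\sim\cN(\theta,\Sigma)$ and $\cI\subseteq[d]$.
\begin{enumerate}
\item[(i)] If $f$ is continuous with polynomial growth and $F(t)=\E f(t+Z)$, then
\[
\E\Big(\sum_{i\in\cI}f(Y_i)\Big)^2=\sum_{k\ge0}\frac1{k!}\sum_{i,j\in\cI}F^{(k)}(\theta_i)F^{(k)}(\theta_j)\Sigma_{ij}^k,
\]
where $\Sigma_{ij}^0=1$.
\item[(ii)] For even $n$, $\ \big[\E\big(\sum_{i\in\cI}H_n(Y_i)\big)^2\big]^{1/2}\le\big(\|\theta_\cI\|_n+\sqrt{n\|\Sigma\|_n}\big)^n$.
\end{enumerate}
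\end{lemma}

\begin{proof}
Integration by parts gives $\E[f(t+Z)H_k(Z)]=F^{(k)}(t)$. Part (i) follows by expanding $f(\theta_i+\eps_i)$ in Hermite polynomials and using \eqref{eq:orth}. For (ii), take $F(t)=t^n$. By H\"older's inequality, the $k$th term in (i) equals
\[
\binom nk^2k!\sum_{i,j\in\cI}(\theta_i\theta_j)^{n-k}\Sigma_{ij}^k\le\binom nk^2n^k\|\theta_\cI\|_n^{2(n-k)}\|\Sigma\|_n^k .
\]
It remains to sum the square roots of these bounds.
\end{proof}

The inequality of Carbery and Wright \cite[Theorem 8]{CW} states that, for any Gaussian vector $X$, any polynomial $F$ of degree at most $n$ and any $t>0$,
\[
\Pb\big(|F(X)|<t^n(\E F(X)^2)^{1/2}\big)\le Cnt .
\]
Taking $t=\alpha/n^3$ and a union bound, we get the next lemma.

\begin{lemma}\label{lem:cw}
For $\delta\in(0,1)$ there exists $\alpha=\alpha_\delta\in(0,1)$ with the following property. Let $X$ be a Gaussian vector and let $F_n$, $n\ge1$, be polynomials of degree at most $n$. With probability at least $1-\delta/2$,
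\[
|F_n(X)|\ge(\alpha/n^3)^n\big(\E F_n(X)^2\big)^{1/2}\qquad\text{for all }n\ge1.
\]
\end{lemma}

\subsection{Hiding the moments of a signal}

Both lower bounds are consequences of the following proposition. Set $m=\lfloor d/2\rfloor$. For $h\in\{0,1\}$, let $\vartheta^h\in\RR^m$ be a random vector with independent, symmetric and bounded components. Denote by $p^h_j$ the density of $\vartheta^h_j+Z$, with $Z$ independent of $\vartheta^h$, and put
\[
\bar p^h=\frac1m\sum_{j=1}^mp_j^h,\qquad D_n=\sum_{j=1}^m\big[\E(\vartheta^1_j)^n-\E(\vartheta^0_j)^n\big].
\]
By symmetry, $D_n=0$ for odd $n$.

\begin{proposition}\label{prop:hide}
For every $\delta\in(0,1)$ there exists $\kappa=\kappa_\delta\in(0,1/4]$ such that the following holds. Let $\Sigma$ be a correlation matrix and let $K$ be an even integer with $\|\Sigma\|_K^K\le2^Kd$. Assume that
\begin{enumerate}
\item[(a)] $|D_n|\le(\kappa K^{-3})^n\sqrt{n!}\,\|\Sigma\|_n^{n/2}$ for all even $n\le K$;
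\item[(b)] $\sum_{n>K}D_n^2/n!\le\kappa d$;
\item[(c)] $\sum_{j=1}^m\int(p_j^h-\varphi)^2/(\varphi+\bar p^h)\le\kappa d$ for $h=0,1$.
\end{enumerate}
Then there are priors $\mu_0,\mu_1$ on $\RR^d\times\cO(\Sigma)$ such that, under $\mu_h$, the mean vector is a random permutation of $(\vartheta^h,0,\dots,0)$, and the mixtures $\mathbb P_h=\int\Pb_{\theta,\Sigma'}\,\mu_h(d\theta,d\Sigma')$ satisfy $V(\mathbb P_0,\mathbb P_1)\le\delta$.
\end{proposition}

For independent noise, the moment $D_n$ must be compared with $\sqrt{n!\,d}$. Condition (a) replaces $d$ by $\|\Sigma\|_n^n$. We need three lemmas. The first is a consequence of the permanent bound of Han and Niles-Weed \cite{HNW}; we include the short proof.

\begin{lemma}\label{lem:perm}
Let $X_1,\dots,X_d$ be independent with positive densities $f_1,\dots,f_d$. Set $\bar f=d^{-1}\sum_jf_j$ and $\tau=d^{-1}\sum_j\int(f_j-\bar f)^2/\bar f$. If $\mathbb Q$ is the law of a uniformly random permutation of $(X_1,\dots,X_d)$, then $V(\mathbb Q,\bar f^{\otimes d})\le2\sqrt\tau$.
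\end{lemma}

\begin{proof}
We may assume that $\tau\le1/2$. Let $G_{jk}=\int f_jf_k/\bar f$. Expanding the square of the likelihood ratio gives $1+\chi^2(\mathbb Q,\bar f^{\otimes d})=\mathrm{per}(G)/d!$. The matrix $G/d$ is positive semidefinite and doubly stochastic with trace $1+\tau$. Its eigenvalues are therefore $\lambda_1=1$ and $\lambda_2,\dots,\lambda_d\ge0$ with $\sum_{k\ge2}\lambda_k=\tau$.

Let $\zeta$ be a circular complex Gaussian vector with covariance $G$, and let $E_k$ be independent standard exponential variables. By Wick's formula and the inequality between geometric and arithmetic means,
\[
\mathrm{per}(G)=\E\prod_j|\zeta_j|^2\le\E\Big(\frac1d\sum_j|\zeta_j|^2\Big)^d=\E\Big(\sum_k\lambda_kE_k\Big)^d
=d!\sum_{r_1+\dots+r_d=d}\ \prod_k\lambda_k^{r_k}\le d!\sum_{r\ge0}\tau^r .
\]
Thus $\chi^2\le2\tau$, and the lemma follows from $V\le\sqrt{\chi^2}$.
\end{proof}

\begin{lemma}\label{lem:nodes}
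Let $b>0$ and $b_l=b\sin^2(\pi l/(2K))$. For any $u_1,\dots,u_K\in\RR$ there exists $v\in\RR^K$ such that
\[
\sum_{l=1}^Kv_lb_l^n=u_n\quad(1\le n\le K),\qquad \|v\|_1\le\sum_{n=1}^K|u_n|\Big(\frac{e^2K^2}{n^2b}\Big)^n .
\]
\end{lemma}

\begin{proof}
Let $\ell_{l,n}$ be the coefficient of $t^n$ in the $l$th Lagrange basis polynomial for the nodes $0=b_0<\dots<b_K$. Put $v_l=\sum_{n=1}^Ku_n\ell_{l,n}$. Interpolation reproduces the monomials and $b_0=0$, which gives the equalities.

Since the nodes are non-negative, $(-1)^{l+n}\ell_{l,n}\ge0$. Let $\mathsf T_K$ be the Chebyshev polynomial of degree $K$. The polynomial $\mathsf T_K(1-2t/b)$ equals $(-1)^l$ at $b_l$, so $\sum_l|\ell_{l,n}|$ is the absolute value of its coefficient of $t^n$. This equals
\[
\Big(\frac4b\Big)^n\frac{K^2(K^2-1)\cdots(K^2-(n-1)^2)}{(2n)!}\le\frac{(2K)^{2n}}{(2n)!\,b^n}\le\Big(\frac{e^2K^2}{n^2b}\Big)^n. \qedhere
\]
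\end{proof}

\begin{lemma}\label{lem:subset}
There exists $\cA\subseteq[d]$ with $|\cA|=d-m$ such that $\sum_{i,j\in\cA}\Sigma_{ij}^n\ge\|\Sigma\|_n^n/(8K^2)$ for all even $n\le K$.
\end{lemma}

\begin{proof}
If $d<2K$, any set of this size will do, since the diagonal contributes at least $d/2\ge\|\Sigma\|_n^n/(2d)$. Otherwise $k=\lfloor d/K\rfloor\ge2$. A random set of size $k$ contains a given pair of indices with probability at least $k(k-1)/d^2\ge1/(8K^2)$. So for each even $n\le K$ some set of size $k$ satisfies the inequality. The union of these $K/2$ sets has at most $d/2$ elements. Since all the terms are non-negative, we can take for $\cA$ any set of size $d-m$ containing it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hide}]
After relabeling, we may assume that the set in Lemma~\ref{lem:subset} is $\cA=\{m+1,\dots,d\}$. Put $b=\sqrt\kappa\le1/2$, and let $b_1,\dots,b_K$ be as in Lemma~\ref{lem:nodes}.

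\smallskip\noindent\emph{Step 1: the priors.}
Draw $a$ uniformly from the cube $\mathcal C=[0,1/(2K)]^K$. Given $a$, draw independent $\beta_j$, $j\in\cA$, with
\[
\Pb(\beta_j=b_l)=a_l\quad(1\le l\le K),\qquad \Pb(\beta_j=0)=1-\sum_la_l\ge\frac12 .
\]
Independently, draw $\vartheta^h$, a vector $\xi\sim\cN(0,\Sigma)$ and standard normal variables $Z_1,\dots,Z_d$. Set
\[
X_j=\vartheta^h_j+Z_j\quad(j\le m),\qquad X_j=\beta_j\xi_j+\sqrt{1-\beta_j^2}\,Z_j\quad(j\in\cA),
\]
and let $Y$ be a uniformly random permutation of $X$. Given $\vartheta^h$, the $\beta_j$ and the permutation, $Y$ is Gaussian. Its mean is a permutation of $(\vartheta^h,0,\dots,0)$, and its covariance matrix belongs to $\cO(\Sigma)$. This defines $\mu_h$, and $Y$ has law $\mathbb P_h$.

\smallskip\noindent\emph{Step 2: reduction to i.i.d.\ observations.}
We now condition on $(a,\xi)$ instead. The $X_j$ are then independent, with densities $f_j$, say. Denote their average by $\bar f^{\,h}_{a,\xi}$. Since $|\cA|\ge d/2$ and $m\ge d/3$,
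\begin{equation}\label{eq:floor}
\bar f^{\,h}_{a,\xi}\ge(\varphi+\bar p^h)/4 .
\end{equation}
Let $q_n(a)=\sum_la_lb_l^n\le b^n/2$. By \eqref{eq:mehler}, $\int H_nf_j=q_n(a)H_n(\xi_j)$ for $j\in\cA$ and $n\ge1$. Hence, by \eqref{eq:parseval},
\[
\E\int\frac{(f_j-\varphi)^2}\varphi\le\frac14\sum_{n\ge1}b^{2n}\le\frac\kappa3\qquad(j\in\cA).
\]
The quantity $\tau$ of Lemma~\ref{lem:perm} can only increase if $\bar f$ is replaced by $\varphi$ in the numerators. Together with \eqref{eq:floor} and (c), this gives $\E\tau\le4\kappa/3+4\kappa\le6\kappa$. By Lemma~\ref{lem:perm} and the convexity of the total variation distance,
\begin{equation}\label{eq:step2}
V(\mathbb P_h,\bar{\mathbb P}_h)\le2\sqrt{6\kappa},\qquad\text{where}\quad\bar{\mathbb P}_h=\E_{a,\xi}\big[(\bar f^{\,h}_{a,\xi})^{\otimes d}\big].
\end{equation}

\smallskip\noindent\emph{Step 3: matching $K$ moments.}
Put $W_n=\sum_{j\in\cA}H_n(\xi_j)$. By \eqref{eq:mehler}, for $n\ge1$ and $a,a+v\in\mathcal C$,
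\begin{equation}\label{eq:coef}
\int H_n\big(\bar f^{\,1}_{a,\xi}-\bar f^{\,0}_{a+v,\xi}\big)=\frac1d\Big(D_n-W_n\sum_{l=1}^Kv_lb_l^n\Big).
\end{equation}
By \eqref{eq:orth}, $\E W_n^2=n!\sum_{i,j\in\cA}\Sigma_{ij}^n$. Lemmas~\ref{lem:cw} and~\ref{lem:subset} show that, on an event $\mathcal E$ depending only on $\xi$ and of probability at least $1-\delta/2$,
\[
|W_n|\ge\frac1{3K}\Big(\frac\alpha{n^3}\Big)^n\sqrt{n!}\,\|\Sigma\|_n^{n/2}\qquad\text{for all even }n\le K.
\]
On $\mathcal E$, let $v=v(\xi)$ be given by Lemma~\ref{lem:nodes} with $u_n=D_n/W_n$ for even $n$ and $u_n=0$ for odd $n$. Then \eqref{eq:coef} vanishes for $1\le n\le K$. Set $z=e^2\sqrt\kappa/\alpha$, and take $\kappa$ small enough that $z\le1/2$. By (a),
\[
\|v\|_1\le3K\sum_{2\le n\le K}\Big(\frac{zn}K\Big)^n\le\frac3K\sum_{n\ge2}n^2z^n\le\frac{Cz^2}K .
\]
In particular, $\|v\|_1\le1$ for small $\kappa$. The cube $\mathcal C$ has side $1/(2K)$, so the proportion of points $a\in\mathcal C$ with $a+v\notin\mathcal C$ is at most
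\begin{equation}\label{eq:shift}
2K\|v\|_1\le C_\delta\kappa .
\end{equation}

\smallskip\noindent\emph{Step 4: the remaining moments.}
On $\mathcal E$ and for $a,a+v\in\mathcal C$, it follows from \eqref{eq:parseval}, \eqref{eq:floor} and \eqref{eq:coef} that
\[
d\,\chi^2\big(\bar f^{\,1}_{a,\xi},\bar f^{\,0}_{a+v,\xi}\big)\le\Gamma(\xi):=\frac8d\sum_{n>K}\frac{D_n^2+b^{2n}W_n^2}{n!}.
\]
By Pinsker's inequality, the $d$-fold products of these two densities are within $\sqrt{\Gamma/2}$ in total variation. For all $n>K$, even or odd, $\E W_n^2\le n!\,\|\Sigma\|_K^K\le n!\,2^nd$. Hence, by (b),
\[
\E\Gamma\le8\kappa+8\sum_{n\ge3}(2\kappa)^n\le16\kappa .
\]

For $\xi\in\mathcal E$, we pair the point $a$ in the mixture $\bar{\mathbb P}_1$ with the point $a+v(\xi)$ in the mixture $\bar{\mathbb P}_0$. The translation preserves the Lebesgue measure, and the unpaired mass is bounded by \eqref{eq:shift}. Therefore
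\[
V(\bar{\mathbb P}_0,\bar{\mathbb P}_1)\le\Pb(\mathcal E^c)+C_\delta\kappa+\E\sqrt{\Gamma/2}\le\delta/2+C_\delta\kappa+\sqrt{8\kappa}.
\]
Combining this with \eqref{eq:step2} and taking $\kappa$ small enough completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:norm} (estimation of the $\ell_2$-norm)}

\subsubsection{Proof of Theorem~\ref{thm:norm-upper}}

Let $Q=\|\theta\|_2^2$. It is enough to prove that, for some $\Delta\lesssim K^3\psi^*(s,\cM)$,
\begin{equation}\label{eq:Qrisk}
\E_{\theta,\Sigma}(\hat Q-Q)^2\lesssim\Delta^2+\Delta Q .
\end{equation}
Indeed, $(\hat N-\|\theta\|_2)^2$ is bounded both by $|\hat Q-Q|$ and by $(\hat Q-Q)^2/Q$. We use the first bound if $Q\le\Delta$ and the second otherwise.

If $\rho\le\phi^*(s,d)$, then $\hat R=0$ and $\E_{\theta,\Sigma}(\hat Q-Q)^2=2\|\Sigma\|_F^2+4\theta^\top\Sigma\theta$. So \eqref{eq:Qrisk} holds with $\Delta=\rho$. From now on, $\psi^*(s,\cM)=\phi^*(s,d)$ and $\Delta=s/\eta^2$. Set
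\[
R(t)=\E\hat R(t+Z)=\eta^{-2}\sum_{j=1}^Jc_j(1-\cos(j\eta t)).
\]
The identities $\sum_{j=-J}^J(-1)^j\binom{2J}{J+j}j^{2k}=0$ for $0\le k<J$ give $\sum_jc_jj^2=2$, and $\sum_jc_jj^{2k+2}=0$ for $1\le k<J$. Thus $t^2-R(t)=O(t^{2J+2})$ as $t\to0$. Moreover,
\begin{equation}\label{eq:cj}
|c_j|=\frac4{j^2}\prod_{i=1}^j\Big(1-\frac{2i-1}{J+i}\Big)\le\frac4{j^2}e^{-j^2/(2J)},
\qquad\text{so that}\qquad \|R^{(k)}\|_\infty\lesssim\eta^{-2}(J\eta)^k\quad(k\ge0).
\end{equation}
With $\cS$ denoting the support of $\theta$, we decompose
\[
\hat Q-Q=2\theta^\top\eps+\sum_{i\in\cS}(\eps_i^2-1)-\sum_{i\in\cS}\hat R(Y_i)+\sum_{i\notin\cS}\big(\eps_i^2-1-\hat R(\eps_i)\big)=:U_1+U_2-U_3+U_4 .
\]
For both choices of $J$ we have $2J+2\ge K$. Lemma~\ref{lem:variance}(i), \eqref{eq:order} and \eqref{eq:cj} therefore yield
\begin{equation}\label{eq:U4}
\E U_4^2\lesssim\eta^{-4}\,2^Kd\sum_{k\ge2J+2}\frac{(J\eta)^{2k}}{k!}.
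\end{equation}

Consider first the choice \eqref{eq:tuning1}. Here $\Delta=4sJ\lesssim K^2\phi^*(s,d)$. We have $\E U_1^2\le4sQ$ and $\E U_2^2\le2s^2$. By \eqref{eq:cj}, $\|\hat R\|_\infty\lesssim\eta^{-2}$, so $|U_3|\lesssim\Delta$. Since $(J\eta)^2=J/4$, the series in \eqref{eq:U4} is at most $\sum_{k\ge2J}(e/8)^k\le2e^{-2J}$. As $2^Kde^{-2J}\le s^2$, we get $\E U_4^2\lesssim\Delta^2$, and \eqref{eq:Qrisk} follows.

Consider now the choice \eqref{eq:tuning2}, and let $x=(2^Kd/s^2)^{1/K}$. Then
\[
(J\eta)^2=\log(1/x)\ge\frac1{2K}\log\frac{s^2}d\ge1 .
\]
It follows that $sx\le\Delta\lesssim K^3\phi^*(s,d)$. By H\"older's inequality, $\sum_{i,j\in\cS}|\Sigma_{ij}|^k\le s^2x^k$ for $k=1,2$. Hence $\E U_1^2\le4sxQ$ and $\E U_2^2\le2s^2x^2$. By Lemma~\ref{lem:variance}(i), \eqref{eq:cj} and \eqref{eq:U4},
\[
\E U_3^2\lesssim\eta^{-4}\big(s^2+e^{(J\eta)^2}s^2x\big)=2\Delta^2,\qquad
\E U_4^2\lesssim\eta^{-4}s^2x^Ke^{(J\eta)^2}\le\Delta^2 .
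\]
This proves \eqref{eq:Qrisk} in the last case. \qed

\subsubsection{Proof of Theorem~\ref{thm:norm-lower}}

The class $\cM$ contains $I$, so the minimax risk is at least $c\,\phi(s,d)$ by \cite{CCT}. This settles the case $s\le\sqrt d$. For $s>\sqrt d$, set
\[
L=K+\lceil\log(s^2/d)\rceil,\qquad \Delta=c_1\min\{\rho K^{-6},\,s/L\},
\]
where $c_1$ is a small absolute constant. Then $\Delta\gtrsim K^{-6}\psi^*(s,\cM)$, and it suffices to bound the risk from below by $c\Delta$. Since $\phi(s,d)=\sqrt d$, we may assume that $\Delta\ge C_1\sqrt d$ for a large absolute constant $C_1$. As $L\lesssim\sqrt d$, we then have $\Delta\ge256L$. Choose $\Sigma\in\cM$ with $\|\Sigma\|_F\ge\rho/2$.

Let $x_0,\dots,x_L$ be the extremal points of the Chebyshev polynomial of degree $L$ rescaled to $[1/(4L),L/4]$. Let $w_0,\dots,w_L$ be the values at $0$ of the corresponding Lagrange basis polynomials. The signs of the $w_l$ alternate, and therefore
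\[
\sum_lw_l=1,\qquad\sum_lw_lx_l^k=0\ \ (1\le k\le L),\qquad
\sum_l|w_l|=\mathsf T_L\Big(\frac{L^2+1}{L^2-1}\Big)=\cosh\Big(L\log\frac{L+1}{L-1}\Big)\le5 .
\]
Let $w_l^1$ and $w_l^0$ be the positive and negative parts of $w_l$. We take the components of $\vartheta^h$ to be i.i.d., equal to each of $\pm\sqrt{x_l}$ with probability $\Delta w_l^h/(2mx_l)$, and equal to $0$ otherwise. Then
\begin{equation}\label{eq:sparsity}
\E\|\vartheta^h\|_0=\Delta\sum_lw^h_l/x_l\le20\Delta L\le20c_1s,
\end{equation}
so these distributions are well defined for small $c_1$.

We check the conditions of Proposition~\ref{prop:hide} with $\delta=1/4$, for $c_1$ small enough. We have $D_2=\Delta$, and $D_n=0$ for $3\le n\le2L+2$. This gives (a). For larger $n$, $|D_n|\le5\Delta(L/4)^{n/2-1}$, whence
\[
\sum_{n>K}\frac{D_n^2}{n!}\lesssim\Delta^2\sum_{n>2L}\Big(\frac{eL}{4n}\Big)^n\lesssim\Delta^2e^{-2L}\le c_1^2d .
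\]
This gives (b). Finally, $p_j^h=\bar p^h$, so the sum in (c) is at most $m\int|\bar p^h-\varphi|\le2\,\E\|\vartheta^h\|_0\le40c_1d$. Thus $V(\mathbb P_0,\mathbb P_1)\le1/4$.

Let $w^h=\sum_lw_l^h$, so that $w^1=w^0+1\le3$. The variable $\|\vartheta^h\|_2^2$ has mean $\Delta w^h$ and variance at most $\Delta L$. By \eqref{eq:sparsity} and the inequalities of Markov and Chebyshev, with $\mu_h$-probability at least $7/8$ we have
\[
\theta\in B_0(s,d)\qquad\text{and}\qquad\big|\|\theta\|_2^2-\Delta w^h\big|\le\Delta/4 .
\]
The two ranges of $\|\theta\|_2$ defined by this inequality are more than $\sqrt\Delta/8$ apart. Given an estimator $\hat T$, consider the test that selects the range nearest to $\hat T$. The sum of its error probabilities under $\mathbb P_0$ and $\mathbb P_1$ is at least $3/4$. Consequently,
\[
2\sup_{\theta\in B_0(s,d)}\ \sup_{\Sigma'\in\cM}\Pb_{\theta,\Sigma'}\big(|\hat T-\|\theta\|_2|\ge\sqrt\Delta/16\big)\ge\frac34-\frac28=\frac12,
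\]
which proves the theorem. \qed

\subsection{Proofs for Section~\ref{sec:tests} (signal detection)}

\subsubsection{Proof of Theorem~\ref{thm:test-upper}}

Under $\Pb_{0,\Sigma}$ we have $\E T_n^2=n!\,\|\Sigma\|_n^n$ for even $n$, so $\Pb_{0,\Sigma}(|T_n|\ge t_n(\Sigma))\le(\delta/4)^n$. Summing over $n$ shows that the type I error probability is at most $\delta/2$.

Let $\Lambda=\Lambda_\delta K^6$ with $\Lambda_\delta$ large, and let $\snr(\theta)\ge3\Lambda$. Fix the true matrix $\Sigma\in\cM$. We must show that, with probability at least $1-\delta/2$, every $\Sigma'\in\cM$ satisfies $|T_n|\ge t_n(\Sigma')$ for some even $n\le\bar n$. Call an index $n\in\{K,2K,4K,\dots,\bar n\}$ \emph{active} if $\|\theta\|_n^2\ge\Lambda nd^{1/n}$. We distinguish two cases.

\paragraph{Case I: either $K$ is active or no index is active.}
We claim that for every $\Sigma'\in\cM$ there is an even $n\le K$ such that
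\begin{equation}\label{eq:low}
\|\theta\|_n^2\ge(\Lambda/2)\,n\|\Sigma'\|_n .
\end{equation}
If $K$ is active, $n=K$ works by \eqref{eq:order}. Suppose that no index is active. The function $n\mapsto\log\|\theta\|_n^n$ is convex, so interpolating between consecutive indices gives $\|\theta\|_n^2\le2\Lambda nd^{1/n}$ for $K\le n\le\bar n$. For $n>\bar n$, we have $\|\theta\|_n^2\le\|\theta\|_{\bar n}^2\le e\Lambda n$, because $\bar n\ge\log d$. Thus $\|\theta\|_n^2\le e\Lambda n\|\Sigma'\|_n$ for all $n\ge K$. Since $\snr(\theta)\ge3\Lambda$, the claim follows.

By \eqref{eq:mehler}, $(\E T_n^2)^{1/2}\ge\E T_n=\|\theta\|_n^n$. Lemma~\ref{lem:cw} shows that, with probability at least $1-\delta/2$,
\[
|T_n|\ge(\alpha K^{-3}\|\theta\|_n)^n\qquad\text{for all even }n\le K.
\]
On this event, \eqref{eq:low} implies $|T_n|\ge t_n(\Sigma')$ as soon as $\Lambda_\delta\ge8/(\alpha^2\delta)$.

\paragraph{Case II: the smallest active index $n$ is at least $2K$.}
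Put
\[
w=\sqrt n\,d^{1/(2n)},\qquad A=32/\sqrt\delta,\qquad\cI=\{i:|\theta_i|\ge A\sqrt n\}.
\]
Since $n$ is active, $\|\theta\|_n\ge\sqrt\Lambda\,w$. Since $n/2$ is not active,
\[
\|\theta_{\cI^c}\|_n^n\le(A^2n)^{n/4}\|\theta\|_{n/2}^{n/2}\le(A^2n)^{n/4}(\Lambda n)^{n/4}\sqrt d .
\]
This means that $\|\theta_{\cI^c}\|_n\le\sqrt A\,\Lambda^{1/4}w$. For $\Lambda_\delta$ large, it follows that $\|\theta_\cI\|_n\ge\sqrt\Lambda\,w/2$. By Lemma~\ref{lem:variance}(ii), \eqref{eq:order} and Chebyshev's inequality, with probability at least $1-\delta/4$,
\begin{equation}\label{eq:small}
\Big|\sum_{i\notin\cI}H_n(Y_i)\Big|\le2\delta^{-1/2}\big((\sqrt A\,\Lambda^{1/4}+2)w\big)^n .
\end{equation}

Call $i\in\cI$ bad if $|\eps_i|>|\theta_i|/2$. Each index is bad with probability at most $4/(A^2n)\le A^{-2}$. By Markov's inequality, with probability at least $1-2A^{-2}\ge1-\delta/4$, the bad indices carry at most half of $\sum_{i\in\cI}\theta_i^n$. By \eqref{eq:zeros}, $H_n(Y_i)\ge-(|\theta_i|/8)^n$ for all $i\in\cI$, and $H_n(Y_i)\ge(|\theta_i|/4)^n$ if $i$ is not bad. On this event,
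\begin{equation}\label{eq:big}
\sum_{i\in\cI}H_n(Y_i)\ge\frac14\Big(\frac{\|\theta_\cI\|_n}4\Big)^n\ge\Big(\frac{\sqrt\Lambda\,w}{16}\Big)^n .
\end{equation}
By \eqref{eq:order}, $t_n(\Sigma')\le(\sqrt{8/\delta}\,w)^n$ for every $\Sigma'\in\cM$. Comparing this with \eqref{eq:small} and \eqref{eq:big}, we obtain $T_n\ge t_n(\Sigma')$ for all $\Sigma'\in\cM$, provided $\Lambda_\delta$ is large enough. The theorem follows with $C_\delta=3\Lambda_\delta$. \qed

\subsubsection{Proof of Theorem~\ref{thm:test-lower}}

Let $\lambda=2c_\delta K^{-6}$. There exists $\Sigma\in\cM$ such that $\|\theta\|_n^2\le\lambda n\|\Sigma\|_n$ for all even $n$. We may assume that $\theta$ is supported on $[m]$. Take $\vartheta^0=0$, and take $\vartheta^1_j=\pm\theta_j$ with independent symmetric signs. For even $n$, using $n^n\le e^nn!$, we get
\[
D_n=\|\theta\|_n^n\le(e\lambda)^{n/2}\sqrt{n!}\,\|\Sigma\|_n^{n/2}.
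\]
This gives condition (a) of Proposition~\ref{prop:hide} if $2ec_\delta\le\kappa^2$. By \eqref{eq:order}, $\sum_{n>K}D_n^2/n!\le d\sum_{n\ge1}(2e\lambda)^n$, which gives (b) for small $c_\delta$. Condition (c) is trivial for $h=0$. For $h=1$, it follows from \eqref{eq:parseval} and the bound $\|\Sigma\|_{2n}^n\le d$:
\[
\sum_{j=1}^m\int\frac{(p_j^1-\varphi)^2}\varphi=\sum_{n\text{ even}}\frac{\|\theta\|_{2n}^{2n}}{n!}\le d\sum_{n\ge1}\frac{(2\lambda n)^n}{n!}\le d\sum_{n\ge1}(2e\lambda)^n .
\]
The priors $\mu_0$ and $\mu_1$ are supported on $\{0\}\times\cM$ and $[\theta]\times\cM$, respectively. Hence $\cR^*([\theta])\ge1-V(\mathbb P_0,\mathbb P_1)\ge1-\delta$. \qed

\subsubsection{Proof of Corollary~\ref{cor:general}}

Let $t=C_\delta K^6\ge1$, with $C_\delta$ from Theorem~\ref{thm:test-upper}. If $\theta\in\Theta$ and $\|\theta\|>\sqrt t\,\varrho$, then $\theta/\sqrt t$ belongs to $\Theta$ and has norm greater than $\varrho$. Hence $\snr(\theta)=t\,\snr(\theta/\sqrt t)>t$, and Theorem~\ref{thm:test-upper} gives the upper bound.

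For the lower bound, take $\theta\in\Theta$ with $\snr(\theta)\le1$. Let $\theta'$ keep the $m$ components of $\theta$ that are largest in absolute value, with the others set to zero. Then $\theta'\in\Theta$ and $\snr(\theta')\le1$. Also $\|\theta'\|\ge\|\theta\|/3$, because $d\le3m$ and a symmetric norm is monotone in the absolute values of the components. Let $c\le1$ be the constant of Theorem~\ref{thm:test-lower} for the level $(1-\delta)/2$. Applying that theorem to $\sqrt c\,K^{-3}\theta'$ shows that $r^*_\delta\ge\sqrt c\,K^{-3}\|\theta\|/3$. It remains to take the supremum over $\theta$.

Finally, $\|\theta\|_2^2\le s^{1-2/n}\|\theta\|_n^2$ on $B_0(s,d)$. Equality holds for all $n$ simultaneously when $\theta$ has $s$ equal non-zero components. This proves \eqref{eq:sparse-rate}. \qed

\end{document}
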